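# A short proof that penalizing deviations from additivity leads to smooth backfitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Studer, Seifert and Gasser (2005) proved that the local linear estimator with a penalty $R$ on its nonadditive part converges at rate $1/R$ to the smooth backfitting estimator. Their proof rests on the operator theory of smooth backfitting. We give a short, self-contained proof under weaker assumptions. The new observation is that, on additive functions, the kernel-smoothed empirical norm dominates an average of ordinary empirical norms of additive piecewise linear functions. The only stochastic estimate then needed is the variance of one finite Gram matrix. The method also gives their sharper rate for additive regression functions.

## 1. The theorem

Let $D=[0,1]^d$, and let $(X_i,Y_i)$, $i=1,\dots,n$, be i.i.d. in $D\times\mathbb R$. Throughout we assume:

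- $X_i$ has a density $f\ge f_0>0$ on $D$, and $\mathbb E Y_i^2<\infty$.
- The kernel $K$ is a continuous symmetric probability density supported in $[-L,L]$.

For bandwidths $h_1,\dots,h_d$, with minimum $h_{\min}$ and maximum $h_{\max}\le 1/(2L)$, put

$$
K_h(w)=\prod_{k=1}^d\frac{K(w_k/h_k)}{h_k},\qquad
W(u,x)=\frac{K_h(u-x)}{\int_D K_h(u-x')\,dx'} .
$$

This is the usual boundary normalization. The denominator lies in $[2^{-d},1]$, so

$$
\int_D W(u,x)\,dx=1,\qquad K_h(u-x)\le W(u,x)\le 2^dK_h(u-x). \tag{1}
$$

We use nothing else about $W$.

A local linear fit is an element $r=(r^0,\dots,r^d)$ of $\mathcal F=L^2(D;\mathbb R^{d+1})$, whose norm we write as $\|\cdot\|$. The *additive* fits are those of the form

$$
a(x)=\Big(\sum_{k=1}^d\alpha_k(x_k),\ \gamma_1(x_1),\dots,\gamma_d(x_d)\Big).
$$

They form a subspace $\mathcal A$, which is closed because centered functions of different coordinates are orthogonal. Let $P$ be the orthogonal projection onto $\mathcal A$, and let $Q=I-P$.

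Give functions $\psi(i,x)$ on $\{1,\dots,n\}\times D$ the $L^2$ norm

$$
\|\psi\|_*^2=\frac1n\sum_{i=1}^n\int_D\psi(i,x)^2\,W(X_i,x)\,dx ,
$$

and define

$$
z(u,x)=\Big(1,\frac{u_1-x_1}{h_1},\dots,\frac{u_d-x_d}{h_d}\Big),\qquad
(Tr)(i,x)=r(x)\cdot z(X_i,x),\qquad y(i,x)=Y_i .
$$

The operator $T$ is bounded because $W|z|^2$ is bounded. Put $s=\|T\|^2$. In the notation of [SSG], $T^*T=\mathcal S_*$ and $s=\|\mathcal S_*\|_{2,\sup}$.

The smooth backfitting estimator of [MLN] and the penalized estimator of [SSG] are

$$
\hat r_{\rm add}=\arg\min_{a\in\mathcal A}\|y-Ta\|_*^2,\qquad
\hat r_R=\arg\min_{r\in\mathcal F}\big\{\|y-Tr\|_*^2+R\|Qr\|^2\big\}.
$$

**Theorem 1.** *There are constants $h_0,C>0$, depending only on $K,d,f_0$, with the following property. If $h_{\max}\le h_0$, then with probability at least $1-C/(nh_{\min}^2)$, simultaneously for all $R>0$, both estimators exist, are unique, and satisfy*

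$$
\|\hat r_R-\hat r_{\rm add}\|\le \frac{Cs}{R}\Big(\frac1n\sum_{i=1}^nY_i^2\Big)^{1/2}. \tag{2}
$$

*In particular, if $h_{\max}\to0$ and $nh_{\min}^2\to\infty$, then*

$$
\mathbb P\Big(\sup_{R>0}R\,\|\hat r_R-\hat r_{\rm add}\|<\infty\Big)\to1
\qquad\text{and}\qquad
\|\hat r_R-\hat r_{\rm add}\|=O_P(s/R),
$$

*the latter uniformly in $R$.*

The last display is the main theorem of [SSG], their Theorem 1. It holds in every dimension, and the regression function need not be additive. The hypotheses in [SSG] are stronger than ours: there $K$ is Lipschitz, $f$ is bounded above, $\mathbb E|Y|^\theta<\infty$ for some $\theta>5/2$, and the bandwidths have a common order of at least $n^{-1/5}$.

## 2. Previous work and what is new

The difficulty in Theorem 1 is the lower bound

$$
\|Ta\|_*^2\ge c\|a\|^2\qquad\text{for all }a\in\mathcal A, \tag{3}
$$

with $c>0$ independent of $n$. It concerns a random quadratic form on an infinite-dimensional space.

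The only earlier proof of the theorem that I know is the original one. It obtains (3) by adapting the argument of Mammen, Linton and Nielsen [MLN]. In that argument, univariate and bivariate kernel estimates converge, so the empirical backfitting operator approaches a population operator, which is a contraction by the theory of alternating projections. The proof in [SSG] then uses an explicit $R$-dependent oblique projection, an expansion of its formula in $1/R$, and separate estimates for the additive and nonadditive parts (their Proposition 3 and Lemmas 2–4).

Hiabu, Mammen and Meyer [HMM] later simplified the theory of local linear smooth backfitting, on more general domains. They prove existence by showing that sums of subspaces are closed, using compactness of projections. Constants uniform in $n$ require a further asymptotic analysis. For local polynomial and high-dimensional extensions, see [JLMP] and [M].

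**The new step is Lemma 2.** It deduces (3) directly from a finite-dimensional inequality. This removes the need for uniform convergence of kernel estimates, limiting operators, compactness and alternating projections.

The other two ingredients are known, and we prove them in full:

- Lemma 1 is the comparison of empirical and theoretical norms familiar from additive spline regression [S, H]. Its second-moment proof is the standard one for series estimators [N].
- Lemma 3 is a form of the classical error estimate for penalty methods; see [BBF], and [FNPS, Theorem 3.1] for explicit constants. It replaces the oblique projection and its expansion.

Section 3 is the entire proof of Theorem 1 and uses no result from these references. Sections 4 and 5 are supplements. They prove Theorem 2 of [SSG] and find the smallest admissible order of the bandwidths.

## 3. Proof of Theorem 1

### A Gram matrix

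Divide the $k$th axis of $D$ into $m_k$ equal intervals, and put $M=\sum_km_k$. Let $V$ be the space of functions $v(u)=\sum_kv_k(u_k)$, where $v_k$ is affine on each interval of the $k$th axis. Continuity is not required.

**Lemma 1.** *With probability at least $1-64M^2/(f_0^2n)$,*

$$
\frac1n\sum_{i=1}^nv(X_i)^2\ge\frac{f_0}2\int_Dv^2\qquad\text{for all }v\in V. \tag{4}
$$

*Proof.* The square of an affine function on an interval is at most four times its mean square, since $(|p|+|q|)^2\le4(p^2+q^2/3)$. Hence $\sup v_k^2\le4m_k\int v_k^2$. We may take $v_2,\dots,v_d$ to have integral zero, so that $\int v^2=\sum_k\int v_k^2$. By Cauchy–Schwarz,

$$
v(u)^2\le4M\int_Dv^2\le\Lambda\,\mathbb E\,v(X_1)^2,\qquad \Lambda=4M/f_0 .
$$

Let $\phi$ be the column vector of an orthonormal basis of $V$ in $L^2(f)$. Taking $v=\phi(u)\cdot\phi$ gives $|\phi(u)|^2\le\Lambda$. The matrix $G=\frac1n\sum_i\phi(X_i)\phi(X_i)^\top$ has mean $I$. Summing the variances of its entries gives, in the Frobenius norm,

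$$
\mathbb E\|G-I\|_F^2\le\frac{\mathbb E|\phi(X_1)|^4}n\le\frac{\Lambda^2}n .
$$

By Markov's inequality, $\|G-I\|_F\le\frac12$ with probability at least $1-4\Lambda^2/n$. On this event $G\succeq\frac12I$, which implies (4). ∎

### From kernels to piecewise linear functions

**Lemma 2.** *There are $h_0,c,C>0$, depending only on $K,d,f_0$, such that if $h_{\max}\le h_0$, then (3) holds with probability at least $1-C/(nh_{\min}^2)$.*

*Proof.* **Step 1: choose the grid.** We want intervals of length $1/m_k\ge\delta h_k$, and a permutation $J\mapsto J'$ of the intervals on each axis, such that

$$
K\big((u_k-x_k)/h_k\big)\ge\kappa\qquad\text{for }u_k\in J,\ x_k\in J'. \tag{5}
$$

Here $\delta,\kappa>0$ must depend only on $K$. If $K(0)>0$, short intervals with $J'=J$ suffice. The following choice works for every $K$.

Fix $\tau>0$ with $K(\tau)>0$. Fix an integer $q\ge2$ such that $K\ge\kappa:=K(\tau)/2$ on $[\tau(1-1/q)^2,\ \tau(1+1/q)]$. For small $h_k$, we can cut the $k$th axis into an even number of equal blocks of length $\ell_k\in[(1-1/q)\tau h_k,\ \tau h_k]$. Cut each block into $q$ equal intervals. Let $J\mapsto J'$ exchange blocks 1 and 2, blocks 3 and 4, and so on, by translation. Points of $J$ and $J'$ are then at distance between $(1-1/q)\ell_k$ and $(1+1/q)\ell_k$. Since $K$ is symmetric, (5) holds, and we may take $\delta=\tau/(2q)$.

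For a cell $B=\prod_kJ_k$, put $B'=\prod_kJ_k'$. All cells have the same volume $|B|\ge\delta^d\prod_kh_k$. By (1) and (5),

$$
W(u,x)\ge\frac{c_1}{|B|}\qquad\text{for }u\in B,\ x\in B',\qquad c_1=(\kappa\delta)^d. \tag{6}
$$

Since $M\le d/(\delta h_{\min})$, Lemma 1 shows that (4) holds with the required probability. We now deduce (3) from (4).

**Step 2: freeze the position of $x$ within its cell.** Let $a\in\mathcal A$. For $t\in(0,1)^d$ and $u\in B$, let $\xi=\xi(u,t)$ be the point of $B'$ with relative coordinates $t$. Define

$$
v_t(u)=a(\xi)\cdot z(u,\xi)
=\sum_{k=1}^d\Big[\alpha_k(\xi_k)+\gamma_k(\xi_k)\frac{u_k-\xi_k}{h_k}\Big].
$$

For fixed $t$, the coordinate $\xi_k$ depends only on the interval containing $u_k$. **Hence $v_t\in V$, however rough $a$ may be.**

Integrating over $t$ is the same as averaging over $B'$. Applying (6) and then (4), we get

$$
\begin{aligned}
\|Ta\|_*^2
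&\ge c_1\int_D\frac1n\sum_{i=1}^nv_t(X_i)^2\,dt
\ \ge\ \frac{c_1f_0}2\int_D\int_Dv_t(u)^2\,du\,dt\\
&=\frac{c_1f_0}2\sum_B\int_{B'}\Big[\frac1{|B|}\int_B\big(a(x)\cdot z(u,x)\big)^2du\Big]dx .
\end{aligned} \tag{7}
$$

**Step 3: compute the bracket.** Fix $x\in B'$ and write $a(x)=(\beta_0,\dots,\beta_d)$. As a squared mean plus a variance, the bracket equals

$$
F=\Big(\beta_0+\sum_{k=1}^d\mu_k\beta_k\Big)^2+\sum_{k=1}^d\frac{\beta_k^2}{12\,m_k^2h_k^2},
$$

where $\mu_k$ is the average of $(u_k-x_k)/h_k$ over $u\in B$. By (5), $|\mu_k|\le L$. Therefore

$$
\sum_{k=1}^d\beta_k^2\le\frac{12F}{\delta^2},\qquad
\beta_0^2\le2F+2dL^2\sum_{k=1}^d\beta_k^2 .
$$

So $F\ge c_2|a(x)|^2$, with $c_2>0$ depending only on $K$ and $d$. The cells $B'$ partition $D$, so (7) gives (3) with $c=c_1c_2f_0/2$. ∎

### The penalty

**Lemma 3.** *Suppose (3) holds. For every $R>0$, both estimators exist and are unique. Their difference $\Delta=\hat r_R-\hat r_{\rm add}$ satisfies*

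$$
\|\Delta\|\le\sqrt{2/c}\;\frac sR\,\|y\|_* , \tag{8}
$$

$$
\|\Delta\|\le\frac{2s}{cR}\,\|T^*(y-Ta)\|\qquad\text{for every }a\in\mathcal A. \tag{9}
$$

*Proof.* By (3), we have $c\le s$ and

$$
\sqrt c\,\|Pr\|\le\|TPr\|_*\le\|Tr\|_*+\sqrt s\,\|Qr\| .
$$

Thus $\|Tr\|_*^2+R\|Qr\|^2$ is the square of an equivalent Hilbert norm on $\mathcal F$, and hence also on $\mathcal A$. The Riesz representation theorem gives unique minimizers, characterized by

$$
\langle y-T\hat r_{\rm add},Ta\rangle_*=0\quad(a\in\mathcal A),\qquad
\langle y-T\hat r_R,Tr\rangle_*=R\langle Q\hat r_R,Qr\rangle\quad(r\in\mathcal F).
$$

Taking $r=a$ and subtracting shows that $T\Delta$ is orthogonal to $T\mathcal A$. By Pythagoras,

$$
\|T\Delta\|_*^2+\|TP\Delta\|_*^2=\|TQ\Delta\|_*^2\le s\|Q\Delta\|^2 .
$$

Together with (3), this gives

$$
\|T\Delta\|_*\le\sqrt s\,\|Q\Delta\|,\qquad
\|\Delta\|^2\le\Big(1+\frac sc\Big)\|Q\Delta\|^2\le\frac{2s}c\|Q\Delta\|^2. \tag{10}
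$$

Now take $r=\Delta$. Since $Q\hat r_R=Q\Delta$, the same orthogonality gives, for every $a\in\mathcal A$,

$$
R\|Q\Delta\|^2=\langle y-Ta,T\Delta\rangle_*-\|T\Delta\|_*^2\le\langle y-Ta,T\Delta\rangle_* . \tag{11}
$$

With $a=0$, (10) and (11) yield $\|Q\Delta\|\le\sqrt s\,\|y\|_*/R$, and (8) follows from (10). Bounding the right side of (11) instead by $\|T^*(y-Ta)\|\,\|\Delta\|$ gives (9). ∎

By (1), $\|y\|_*^2=\frac1n\sum_iY_i^2$. So Lemma 2 and (8) prove (2). This average has mean $\mathbb EY_1^2$ and is therefore $O_P(1)$. **This completes the proof of Theorem 1.** ∎

## 4. Additive regression functions

Put $H=h_1\cdots h_d$.

**Theorem 2.** *Assume also that $f\le f_1<\infty$ and $Y_i=g(X_i)+\varepsilon_i$. Here $g\in C^2(D)$ is additive, and $\varepsilon_i$ is independent of $X_i$ with mean zero and variance $\sigma^2$. If $h_{\max}\to0$, $nh_{\min}^2\to\infty$ and $nH/\log n\to\infty$, then*

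$$
\sup_{R>0}R\,\|\hat r_R-\hat r_{\rm add}\|=O_P\big((nH)^{-1/2}+h_{\max}^2\big).
$$

Theorem 2 of [SSG] is the case $d\le4$, with bandwidths of order between $n^{-1/5}$ and $n^{-1/(4+d)}$. In that range $nH$ is at least of order $n^{1/5}$, and $nHh_{\max}^4=O(1)$. We therefore recover their rate $O_P\big(1/(R\sqrt{nH})\big)$.

*Proof.* By Lemma 2, it suffices to estimate the two random factors in (9). Below, $C$ denotes constants independent of $n$. By (1), $W|z|^2\le C/H$.

*The factor $s$.* By Cauchy–Schwarz,

$$
s\le\sup_x\frac1n\sum_iW(X_i,x)|z(X_i,x)|^2\le\frac C{nH}\max_BN_B ,
$$

where $N_B$ counts the observations in the cell $B$ of Lemma 2. The second inequality holds because each kernel window meets a bounded number of cells.

Each $N_B$ is binomial with mean at most $\lambda=f_1\tau^dnH$. Hence

$$
\mathbb P(N_B\ge3\lambda)\le e^{-3\lambda}\,\mathbb Ee^{N_B}\le e^{(e-4)\lambda}\le e^{-\lambda}.
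$$

There are $O(1/H)=O(n)$ cells, and $\lambda/\log n\to\infty$. A union bound gives $s=O_P(1)$.

*The residual.* Take $a=(g,h_1\partial_1g,\dots,h_d\partial_dg)\in\mathcal A$. By Taylor's theorem, $y-Ta=\varepsilon+\rho$, where $\varepsilon(i,x)=\varepsilon_i$ and $|\rho(i,x)|\le Ch_{\max}^2$ whenever $W(X_i,x)>0$. Thus $\|T^*\rho\|\le C\sqrt s\,h_{\max}^2$. Finally,

$$
(T^*\varepsilon)(x)=\frac1n\sum_i\varepsilon_iW(X_i,x)z(X_i,x)
$$

is an average of independent centered terms. By (1),

$$
\mathbb E\|T^*\varepsilon\|^2=\frac{\sigma^2}n\,\mathbb E\int_DW(X_1,x)^2|z(X_1,x)|^2dx\le\frac C{nH}.
$$

Substituting these bounds into (9) proves the theorem. ∎

## 5. The bandwidth threshold

The condition $nh_{\min}^2\to\infty$ came only from Markov's inequality in Lemma 1. Using a matrix Chernoff bound there, as in [CDL], gives the optimal order.

**Proposition 3.** *Let $h_{\max}\to0$.*

1. *There is a constant $C'=C'(K,d,f_0)$ such that the asymptotic conclusions of Theorems 1 and 2 hold with $nh_{\min}\ge C'\log n$ in place of $nh_{\min}^2\to\infty$.*
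2. *If $f\le f_1$ and $nh_{\min}\le(\log n)/(6Lf_1)$, then with probability tending to one neither criterion has a unique minimizer.*

*Proof.* For part 1 we use the following case of [T, Theorem 1.1]. Let $G$ be a sum of independent positive semidefinite $p\times p$ matrices, each of norm at most $b$, with $\mathbb EG=I$. Then

$$
\mathbb P\big(\lambda_{\min}(G)\le\tfrac12\big)\le p\,e^{-1/(8b)}.
$$

In Lemma 1 we have $p\le2M$ and $b=\Lambda/n$. So (4) fails with probability at most $2M\exp(-f_0n/(32M))$. Since $M\le d/(\delta h_{\min})$, this tends to zero for $C'=64d/(\delta f_0)$. The rest of the proofs is unchanged.

For part 2, choose $k$ with $h_k=h_{\min}$, and put $w=(\log n)/(2f_1n)\ge3Lh_k$. Take $\lfloor1/w\rfloor$ disjoint slabs of width $w$ in the $k$th coordinate. Let $Z$ count those that contain no observation. Then

$$
\mathbb EZ\ge\lfloor1/w\rfloor(1-f_1w)^n\sim\frac{2f_1\sqrt n}{\log n}\to\infty .
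$$

For two slabs with probabilities $\pi$ and $\pi'$, we have $(1-\pi-\pi')^n\le(1-\pi)^n(1-\pi')^n$. So the events that they are empty are nonpositively correlated, and $\operatorname{Var}Z\le\mathbb EZ$. By Chebyshev's inequality, an empty slab exists with probability tending to one.

Let $a$ have zero slopes, and let its intercept be the indicator of the middle third of that slab. Then $a$ is a nonzero element of $\mathcal A$ with $\|Ta\|_*=0$. Adding $a$ to a fit changes neither criterion. ∎
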